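# The Maximal Expected Hyperbolic Volume of Random Polytopes in High Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X_1,\ldots,X_n$ be independent points with common law $\mu$ on the closed unit ball of $\mathbb R^d$, viewed as the Klein model. Kabluchko and Schange computed the expected hyperbolic volume of their convex hull when $\mu$ is a beta distribution. We prove that their value for the uniform distribution on the sphere is the maximum over **all** laws $\mu$, provided that $d$ is large and $d+1\le n\le\exp(d^{c_0})$, where $c_0>0$ is absolute. The maximizer is unique up to isometries. For $d=3$ and every $n\ge4$, we extend their formula $\pi(n/2-\sum_{j<n}1/j)$ to all smooth densities on the sphere and compute the second variation at the uniform density. It is negative, apart from the directions given by isometries.

## 1. Introduction and selected results

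### 1.1 The Klein model

We identify hyperbolic space with the open unit ball $\mathbb B^d$ and its ideal boundary with $S=\partial\mathbb B^d$. Convex hulls, written $[\,\cdot\,]$, are the Euclidean ones. Euclidean volume is denoted by $\operatorname{vol}$, and hyperbolic volume by
$$\operatorname{Vol}(A)=\int_A(1-|x|^2)^{-(d+1)/2}\,dx .$$
Every simplex in $\overline{\mathbb B}^d$ has hyperbolic volume at most $\pi$; see [7]. For independent points with law $\mu$, put
$$\mathscr P=[X_1,\ldots,X_n],\qquad F_n(\mu)=\mathbb E\operatorname{Vol}(\mathscr P).$$

Let $\sigma$ be the uniform distribution on $S$. Its image under an isometry taking $0$ to $x$ is the *visual measure* $\sigma_x$. Clearly, $F_n(\sigma_x)=F_n(\sigma)$.

### 1.2 Selected results

Kabluchko and Schange [8] evaluated $F_n$ for beta distributions, and in particular $F_n(\sigma)$, in every dimension. Our main result turns their formula into a sharp inequality for arbitrary distributions.

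**Theorem 1.1 (Maximal expected hyperbolic volume).** *There are absolute constants $c_0>0$ and $d_0$ with the following property. If $d\ge d_0$ and $d+1\le n\le\exp(d^{c_0})$, then every Borel probability measure $\mu$ on $\overline{\mathbb B}^d$ satisfies*
$$F_n(\mu)\le F_n(\sigma).$$
*Equality holds if and only if $\mu$ is a visual measure.*

The closest earlier result is due to Abrosimov and Ogarko [1]. For fixed $d\geq3$ and a fixed positive $C^4$ density on $S$, they expand $F_n$ as $n\to\infty$. Using the Onofri and sharp Sobolev inequalities, they deduce that a non-visual density does worse than $\sigma$ once $n$ exceeds a threshold depending on that density. A related conformal energy appears in work of Leibon [10]. Theorem 1.1 treats all measures at once, including singular ones, at a given sample size.

The natural conjecture is that Theorem 1.1 holds for all $d\ge3$ and $n\ge d+1$. By the expansions in [1], this would contain the Onofri and sharp Sobolev inequalities as limits. We do not prove the full conjecture, and we do not compute $c_0$ or $d_0$. In dimension $3$ we prove its infinitesimal form for every $n$.

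**Theorem 1.2 (Second variation in dimension 3).** *Let $d=3$ and $n\ge4$. Let $\varphi$ be a bounded function on $S$ with mean zero and spherical harmonic components $\varphi_\ell$. Then, as $t\to0$,*
$$F_n\big((1+t\varphi)\sigma\big)=\pi\Big(\frac n2-\sum_{j=1}^{n-1}\frac1j\Big)-t^2\sum_{\ell\ge2}c_{n,\ell}\|\varphi_\ell\|_2^2+O(t^3),$$
*where the constants $c_{n,\ell}$, given in (4.2), are strictly positive.*

To prove Theorem 1.1, we write $F_n(\mu)$ as an average of Euclidean volumes of deterministic convex bodies and apply Minkowski's inequality to each. This produces a linear term of mean zero and a non-negative gain. In high dimensions, the gain exceeds the cost of the fluctuations of the linear term.

## 2. Convex bodies and special functions associated with random polytopes

### 2.1 Reduction to ideal vertices

For $x\in\mathbb B^d$ and $a\in S$, let $a_x$ be the unit tangent vector at $x$ pointing to $a$. It is minus the gradient of a Busemann function, and its covariant derivative is
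$$\nabla a_x=-(\mathrm{Id}-a_x\otimes a_x).\tag{2.1}$$

**Lemma 2.1.** *Let $\hat\mu=\int\sigma_x\,\mu(dx)$, where $\sigma_a=\delta_a$ for $a\in S$. Then $F_n(\mu)\le F_n(\hat\mu)$. The inequality is strict if $\mu(\mathbb B^d)>0$ and $F_n(\mu)>0$.*

*Proof.* Let $K\subset\overline{\mathbb B}^d$ be a polytope of dimension at least $d-1$. If its dimension is $d-1$, count it as two oppositely oriented facets. For a facet $\Delta$, let $c_\Delta(x)=\pm\operatorname{Vol}[\Delta,x]$, with the plus sign when $x$ lies beyond $\Delta$. Then
$$\operatorname{Vol}[K,x]=\operatorname{Vol}K+\sum_\Delta c_\Delta(x)_+ .$$

For $a\in S$, the field $z\mapsto a_z/(d-1)$ has divergence $-1$ and is tangent to the geodesics through $a$. Hence $c_\Delta(a)$ is its flux through $\Delta$. The $\sigma$-average of these fields is smooth, radial and of divergence $-1$, so its flux is $c_\Delta(0)$. Facets with ideal vertices are handled by exhaustion. By invariance under isometries,
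$$c_\Delta(x)=\int c_\Delta\,d\sigma_x .$$

Since $c_\Delta$ takes both signs on open subsets of $S$, we obtain $\operatorname{Vol}[K,x]<\int\operatorname{Vol}[K,a]\,\sigma_x(da)$ for $x\in\mathbb B^d$. If $\dim K<d-1$, both sides vanish. Now replace $X_1,\ldots,X_n$ one at a time. ∎

### 2.2 Projective images and zonoid sections

For $p\in\mathbb B^d$, put
$$w(x)=(1-p\cdot x)^{-1},\qquad \Psi_p(x)=w(x)x .$$
The projective map $\Psi_p$ has Jacobian $w^{d+1}$. It maps $\mathbb B^d$ onto an ellipsoid of volume $(1-|p|^2)^{-(d+1)/2}\operatorname{vol}\mathbb B^d$. Exchanging the roles of $p$ and $x$ gives
$$\operatorname{Vol}(A)=\operatorname*{avg}_{p\in\mathbb B^d}\operatorname{vol}\Psi_p(A),\tag{2.2}$$
where avg denotes the Lebesgue average. This is an instance of the duality for Funk volumes [6]. Thus $F_n(\mu)$ is the average of
$$g_\mu(p):=\mathbb E\operatorname{vol}\Psi_p(\mathscr P).$$

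For a compactly supported probability measure $\nu$ on $\mathbb R^d$, let
$$Z_y(\nu)=\Big\{\int a\,g(a)\,\nu(da):\ 0\le g\le1,\ \int g\,d\nu=y\Big\},\qquad 0\le y\le1 .$$
These are the sections of the lift zonoid of Koshevoy and Mosler [9]. For $n=d+1$, the next lemma is the classical formula for the volume of a zonoid. We use it only as a tool.

**Lemma 2.2.** *For independent points with law $\nu$,*
$$\mathbb E\operatorname{vol}[X_1,\ldots,X_n]=\int_0^{1/2}W(y)\operatorname{vol}Z_y(\nu)\,dy,\qquad W(y)=\frac{n!\,\big((1-y)^{n-d-1}+y^{n-d-1}\big)}{d!\,(n-d-1)!}.$$

*Proof.* Let $K_a=[(a,0),(0,e_1),\ldots,(0,e_{n-d})]\subset\mathbb R^d\times\mathbb R^{n-d}$. We claim that the mixed volume satisfies
$$n!\,V(K_{a_1},\ldots,K_{a_n})=d!\operatorname{vol}[a_1,\ldots,a_n].$$

Suppose first that the $a_i$ are distinct integer vectors. By Bernstein's theorem [3], the left side counts the solutions in $(\mathbb C^*)^n$ of the generic system $c_ix^{a_i}+\sum_jc_{ij}z_j=0$, $1\le i\le n$. Eliminating $z$ leaves $d$ generic equations with support $\{a_1,\ldots,a_n\}$. By the same theorem, the right side counts their solutions. Each solution determines $z$, whose coordinates are generically non-zero. Homogeneity and continuity prove the claim for all $a_i$.

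By multilinearity, the expected volume is $n!/d!$ times the volume of the Minkowski integral
$$\int K_a\,\nu(da)=\Big\{(z,u):u_j\ge0,\ \sum u_j=1-y,\ z\in Z_y(\nu)\text{ for some }y\Big\}.$$
Apply Fubini's theorem, noting that $Z_{1-y}$ is a reflected translate of $Z_y$. ∎

Write $V_\mu(p,y)=\operatorname{vol}Z_y(\Psi_p\mu)$. By the Brunn–Minkowski inequality, $V_\mu^{1/d}$ is concave in $y$. It is also symmetric about $1/2$. Hence $V_\mu$ is non-decreasing on $[0,1/2]$, and $V_\mu(p,y')\ge(y'/y)^dV_\mu(p,y)$ for $y'\le y$. Since $W$ is non-increasing on $[0,1/2]$,
$$W(y)V_\mu(p,y)\le(d+1)\,g_\mu(p)/y.\tag{2.3}$$

### 2.3 Caps and Gegenbauer polynomials

**Convention.** Until the end of Section 3, $d$ is large and $\Lambda:=\log n\le d^{c_0}$. The letters $c,C$ denote positive absolute constants, independent of $c_0$. We write $a\lesssim b$ for $a\le\Lambda^Cb$, and $a\asymp b$ for $cb\le a\le Cb$. We take $c_0$ so small that each of the finitely many factors $\Lambda^C$ below is at most $d^{1/100}$. Norms $\|\cdot\|_r$ refer to $\sigma$.

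Let $\theta$ be uniform on $S$, and let $f(t)\propto(1-t^2)^{(d-3)/2}$ be the density of $\theta_1$. For $0\le s<1$, put
$$y=\int_s^1f,\qquad U=\int_s^1(t-s)f(t)\,dt,\qquad \varrho=sy+U=\frac{(1-s^2)f(s)}{d-1}.$$
The variables $y$ and $s$ are always related in this way. We have
$$y\le(1-s^2)^{(d-1)/2},\qquad \varrho\asymp y\,(s+d^{-1/2}).\tag{2.4}$$
The first bound is standard. The second holds because $\varrho/y=\mathbb E[\theta_1\mid\theta_1>s]$ and $f$ is log-concave. Using also $U=\int_s^1y(t)\,dt$ and $y'=-f$, we get for $y\ge n^{-4}$
$$s\le C\sqrt{\Lambda/d},\qquad c\sqrt d\,y\le f(s)\le C\sqrt{d\Lambda}\,y,\qquad \varrho\lesssim y/\sqrt d\lesssim U.\tag{2.5}$$

The variable $B=\theta_1^2+\theta_2^2$ has tail $(1-t)^{d/2-1}$. Since $1-|\theta_1|\ge(1-B)/2$, it follows that
$$\|B^{\ell/2}\|_r\le(2\ell r/d)^{\ell/2},\qquad \|w\|_r\le2\|(1-B)^{-1}\|_r\le C\qquad(\ell\ge1,\ 2\le r\le d/4).\tag{2.6}$$

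Let $P_\ell$ be the Gegenbauer polynomials for the weight $f$, normalized by $P_\ell(1)=1$. Let $N_\ell$ be the dimension of the space of spherical harmonics of degree $\ell$, so that the $\hat P_\ell=\sqrt{N_\ell}P_\ell$ are orthonormal. Recall from [14] that
$$(2\ell+d-2)tP_\ell=(\ell+d-2)P_{\ell+1}+\ell P_{\ell-1},\qquad ((1-t^2)fP_\ell')'=-\lambda_\ell fP_\ell,\tag{2.7}$$
where $\lambda_\ell=\ell(\ell+d-2)$. Laplace's integral gives $|P_\ell(\theta_1)|\le\mathbb E[B^{\ell/2}\mid\theta_1]$.

A spherical harmonic $Y$ of degree $\ell$ satisfies, for $r\ge2$,
$$\|Y\|_r\le\sqrt{N_\ell}\,\kappa_\ell(r)\|Y\|_2,\qquad \kappa_\ell(r):=\min\{(r-1)^{\ell/2}N_\ell^{-1/2},\,N_\ell^{-1/r}\}.\tag{2.8}$$
The first bound is hypercontractivity [2]. The second follows by interpolation from $\|Y\|_\infty\le\sqrt{N_\ell}\|Y\|_2$.

Put $\Lambda'=\Lambda/(\Lambda-1)$ and $A_\ell=\Lambda^{\min(\ell,\Lambda)}$. By duality, the harmonic components of a function $g$ satisfy
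$$\|g_\ell\|_2\le\sqrt{N_\ell}\,\kappa_\ell(\Lambda)\|g\|_{\Lambda'}\le\Lambda^{\ell/2}\|g\|_{\Lambda'}.\tag{2.9}$$
Hölder's inequality and $n^C\le\Lambda^{\Lambda/2}$ now give
$$\|g\|_1\le C,\ \|g\|_2\le n^C\quad\Longrightarrow\quad\|g\|_{\Lambda'}\le C,\ \ \|g_\ell\|_2^2\le CA_\ell.\tag{2.10}$$

From $N_\ell\ge\binom{\ell+d-2}{\ell}$ we get $N_\ell\ge(d/\ell)^\ell$ and $N_\ell\ge(\ell/d)^{d-2}$ for $\ell\geq2$, and $N_\ell\ge\ell^{\sqrt d/3}$ for $\ell>\sqrt d$. Splitting the sum at $\sqrt d$ shows that, for fixed $j$ and $C$,
$$\sum_{\ell\ge j}(\ell+1)^CA_\ell^C\,\kappa_\ell(\Lambda)\lesssim d^{-j/2}.\tag{2.11}$$

**Lemma 2.3.**

(a) *Let $Q_\ell=\frac{d-2}{d-3}\binom{\ell+d-3}{\ell}^{-1}$, so that $N_\ell Q_\ell=\frac{2\ell+d-2}{d-3}$. For $0\le\tau\le1$,*
$$0\le\int\frac{P_j(t)P_\ell(t)}{1-\tau t}f(t)\,dt\le Q_{\max(j,\ell)}.$$

(b) *Let $E_\ell(s)=\int_s^1\hat P_\ell f$, where $\ell\ge1$. If $I\subset[0,1)$ is an interval on which $y\ge n^{-4}$, and $1/d\lesssim|I|\le1/d$, then*
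$$\operatorname*{avg}_{s\in I}\,(E_\ell/y)^2\gtrsim\frac1{d\ell^3}.$$

*Proof.* (a) By (2.7), $\int t^kP_jP_\ell f\ge0$ for every $k$. So the integral is non-negative and is largest at $\tau=1$. If $j\le\ell$, orthogonality to $(P_j-1)/(1-t)$ shows that its value there is $Q'_\ell:=\int P_\ell f/(1-t)$. The Christoffel–Darboux identity
$$(1-t)\sum_{i\le\ell}N_iP_i=\binom{\ell+d-2}{\ell}(P_\ell-P_{\ell+1})$$
gives $Q'_\ell-Q'_{\ell+1}=\binom{\ell+d-2}{\ell}^{-1}$. Since $Q'_\ell\to0$, summation yields $Q'_\ell=Q_\ell$.

(b) Sonine's function $\Sigma=\hat P_\ell^2+(1-s^2)\hat P_\ell'^{\,2}/\lambda_\ell$ has derivative $2(d-2)s\hat P_\ell'^{\,2}/\lambda_\ell\ge0$. The recurrence gives $\hat P_{\ell+2}(0)^2\ge\frac{\ell+1}{\ell+2}\hat P_\ell(0)^2$. For odd $\ell$, the identity $P_\ell'(0)=\ell P_{\ell-1}(0)$ gives $\Sigma(0)\ge\hat P_{\ell-1}(0)^2$. Hence $\Sigma\ge1/(\ell+1)$ on $[0,1)$.

Since $E_\ell=(1-s^2)f\hat P_\ell'/\lambda_\ell$, we have on $I$
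$$(1-s^2)E_\ell'^{\,2}+\lambda_\ell E_\ell^2=(1-s^2)f^2\Sigma\ge cdy^2/\ell .$$
Moreover, $(1-s^2)E_\ell''+(d-3)sE_\ell'+\lambda_\ell E_\ell=0$.

Cut $I$ into $\ell$ pieces of length $h$. Both $h^2\lambda_\ell$ and $hds$ tend to zero uniformly as $d\to\infty$. Thus, on each piece, $E_\ell$ differs from its tangent line at the left endpoint by $o(|E_\ell|+h|E_\ell'|)$. Its mean square there is therefore at least $c(E_\ell^2+h^2E_\ell'^{\,2})\ge ch^2dy^2/\ell$. ∎

### 2.4 The bodies associated with the uniform distribution

Fix $p=|p|\theta$ and $y\le1/2$. For $\omega\in S$, put $\xi=\omega-sp$. The support function of $Z_y(\Psi_p\mu)$ satisfies, for every $\tau\in\mathbb R$,
$$h_\mu(\xi)\le(s+\tau)y+\int(\xi\cdot\Psi_pa-s-\tau)_+\,d\mu=(s+\tau)y+\int\big((\omega+\tau p)\cdot a-s-\tau\big)_+w\,d\mu.\tag{2.12}$$
Equality holds for $\mu=\sigma$ and $\tau=0$.

**Lemma 2.4.** *There is a function $\tilde J(\omega)$, depending only on $|p|$, $y$ and $\theta\cdot\omega$, such that $1\le(1-sp\cdot\omega)^d\tilde J\le3$ and the following holds. Put $J=\tilde J/\|\tilde J\|_1$ and $\bar h=\int h_\sigma(\xi)J\,d\sigma$. Then*
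$$V_\sigma(p,y)=\operatorname{vol}(\mathbb B^d)\,\varrho^{d-1}\|\tilde J\|_1\bar h,$$
*and every compact convex set $K$ satisfies*
$$\frac{\operatorname{vol}K}{V_\sigma(p,y)}\le\Big(\frac1{\bar h}\int h_K(\xi)J(\omega)\,\sigma(d\omega)\Big)^d.\tag{2.13}$$
*Moreover, $1\le\|\tilde J\|_1\le\|\tilde J\|_2\le y^{-C}$ and $\varrho/2\le\bar h\le C$. If $y\ge n^{-4}$, then $\bar h\le C\varrho$.*

*Proof.* The boundary point of $Z_y(\Psi_p\sigma)$ with normal $\xi$ is $z(\omega)=\int_{\omega\cdot a>s}aw\,d\sigma$. On the boundary of the cap, write $a=s\omega+\sqrt{1-s^2}\,e$, with $e$ uniform on the unit sphere of $\omega^\perp$. Then $1-p\cdot a=(1-sp\cdot\omega)(1-q\cdot e)$ for some $q\in\omega^\perp$ with $|q|<1$.

The differential of $z$, projected onto $\omega^\perp$, is $\varrho(d-1)\mathbb E[w\,e\otimes e]$. Since $\xi\cdot\omega=1-sp\cdot\omega$, the area element is $|\xi|\varrho^{d-1}\tilde J$, where
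$$\tilde J=(1-sp\cdot\omega)^{-d}\det\Big((d-1)\,\mathbb E\frac{e\otimes e}{1-(q\cdot e)^2}\Big).$$
The matrix dominates the identity. Its mean eigenvalue is at most $\mathbb E(1-e_1^2)^{-1}=\frac{d-3}{d-4}$, so its determinant lies in $[1,3]$. The volume formula follows, and (2.13) is Minkowski's first inequality [13].

Jensen's inequality gives $\|\tilde J\|_1\ge1$. For $s\le1/2$, we have $\tilde J\le3\exp(ds\,p\cdot\omega+ds^2)$, so $\|\tilde J\|_2\le3e^{2ds^2}$. For $s>1/2$, we have $\tilde J\le3(1-s^2)^{-3d}$. By (2.4), both bounds are at most $y^{-C}$.

The first bounds on $\bar h$ follow from $w\ge1/2$ and (2.6). Finally, $\bar h$ does not depend on $\theta$. Averaging over $\theta$ gives $\bar h\le sy+\|w\|_\Lambda\|J\|_{\Lambda'}U$, and (2.10) applies. ∎

Let $\Pi$ be the probability measure on $\mathbb B^d\times(0,1/2]$ with density proportional to $W(y)V_\sigma(p,y)$. Under $\Pi$, the direction $\theta$ is uniform and independent of $(|p|,y)$. By (2.2) and Lemma 2.2,
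$$\frac{F_n(\mu)}{F_n(\sigma)}=\mathbb E_\Pi R,\qquad R:=\frac{V_\mu(p,y)}{V_\sigma(p,y)}.\tag{2.14}$$

**Lemma 2.5.** *Conditionally on any $p$, the following hold under $\Pi$.*

(a) *The density of $y$ is at most $n^{2d}y^{0.9d}$.*

(b) *There is an interval $I=I(|p|)$ as in Lemma 2.3(b) on which the density of $s$ is $\gtrsim1/|I|$.*

*Proof.* (a) Lemma 2.4 gives $\frac12(cy/\sqrt d)^d\le V_\sigma/\operatorname{vol}\mathbb B^d\le Cy^{d-C}$. Bound the normalizing constant from below by integrating over $y\le1/n$.

(b) Let $\phi(y)=(1-y)^{n-d-1}\varrho^d$. For $y\ge n^{-4}$, the density of $y$ is, up to a bounded factor, proportional to $\phi\|\tilde J\|_1$, and $1\le\|\tilde J\|_1\le n^C$. Since $d\varrho/dy=s$,
$$(\log\phi)'=\frac{ds}{\varrho}-\frac{n-d-1}{1-y},\qquad -(\log\phi)''=\frac d{\varrho^2}\Big(s^2+\frac{1-s^2}{d-1}\Big)+\frac{n-d-1}{(1-y)^2}.$$
By (2.4), $\log\phi$ is concave and has a critical point $y_0\le1/2$ with $y_0\asymp d/n$. Also $-(\log\phi)''\asymp d/y^2$ for $y\asymp y_0$. Together with (a), this shows that, for a large $C$, the set $\{|y/y_0-1|\le C\sqrt{\Lambda/d}\}$ has conditional probability at least $1/2$.

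In the variable $s$, this set is an interval of length between $c/d$ and $C\sqrt\Lambda/d$, by (2.5). On it, $|\partial_s\log\phi|\le Cd\Lambda$. Cut it into $\lceil\Lambda^2\rceil$ equal pieces, and let $I$ be the most probable one. On $I$, each of $\phi$, $f$ and $\|\tilde J\|_1$ varies by a bounded factor. ∎

## 3. Main results

### 3.1 Localization of the volume

For a probability measure $\mu$ on $S$, let $H_x=\int a_x\otimes a_x\,d\mu$ and $H=H_0$. For matrices, $\|\cdot\|$ denotes the operator norm and $|\cdot|$ the Hilbert–Schmidt norm.

**Lemma 3.1.** *Every probability measure $\mu$ on $S$ satisfies*
$$g_\mu(0)\le\min\big\{1,\ 2\exp(-\Lambda^{-C}d\|H\|)+n^{-d}\big\}\,F_n(\sigma).$$

*Proof.* At $p=0$ we have $J=1$ and $\bar h=\varrho$, so (2.12) and (2.13) give $R\le1$.

Let $v$ be a unit top eigenvector of $H$, and let $T=\mathrm{Id}-\frac12v\otimes v$. For $a\in S$,
$$\int(\omega\cdot Ta-s)_+\,\sigma(d\omega)\le|Ta|\,U\le\big(1-\tfrac38(a\cdot v)^2\big)U .$$
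Applying (2.13) to $TZ_y(\mu)$ gives $R\le2(1-\frac38\|H\|U/\varrho)^d$. Use (2.5) for $y\ge n^{-4}$ and Lemma 2.5(a) for smaller $y$. Finally, $g_\sigma(0)\le F_n(\sigma)$. ∎

Lemma 2.2 and (2.4), applied to $d+1$ points, also give
$$F_n(\sigma)\ge(c/d)^d\ge n^{-2d}.\tag{3.1}$$

**Proposition 3.2 (Localization).** *Let $\mu$ be a probability measure on $S$ with $F_n(\mu)\ge F_n(\sigma)$. After applying an isometry,*
$$\int a\,d\mu=0,\qquad\|H\|\le9d^{-1/5},\qquad\mathbb E\operatorname{Vol}\big(\mathscr P\cap\{|x|>2d^{-1/10}\}\big)\le e^{-d^{0.7}}F_n(\sigma).$$

The proof uses the barycentre map of Besson, Courtois and Gallot [4] and Maurey's sampling argument [12].

*Proof. Step 1. Discarding a thin part.* Almost every $x\in\mathscr P$ is interior to a simplex spanned by $d+1$ sample points. Write $u_i$ for the unit vectors at $x$ pointing to its vertices. There are weights $z_i^2>0$ with sum $1$ such that $\sum z_i^2u_i=0$. Let $\tilde H=\sum z_i^2u_i\otimes u_i$, and call $x$ *thin* in this simplex if $\|\tilde H\|\ge1-n^{-10}$.

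By (2.1), $x$ depends smoothly on the unit vector $z\in\mathbb R^{d+1}$, and
$$(\mathrm{Id}-\tilde H)\,dx=2\sum z_iu_i\,dz_i .$$
The Jacobian is therefore at most $2^d\sqrt{\det\tilde H}/\det(\mathrm{Id}-\tilde H)$. If $\|\tilde H\|=1-\delta\ge1/2$, the other eigenvalues sum to $\delta$, and this bound is at most $2^{d+1}\delta^{(d-3)/2}$. Summing over simplices, the thin points have total volume at most $n^{-3d}$. By (3.1), this is at most $n^{-d}F_n(\sigma)$.

*Step 2. A net for the other points.* Let $x$ be non-thin, and put $\delta=n^{-5}/5$. Then three of the $u_i$ are pairwise $\delta$-separated. Otherwise, all $u_i$ would lie within $\delta$ of two unit vectors $u,u'$. The relation $\sum z_i^2u_i=0$ would give $|u+u'|\le4\delta$, and hence $u\cdot\tilde Hu\ge1-25\delta^2$.

Work in the hyperboloid model. The centre $o$ of the ideal triangle with these three vertices is $\sum t_i(1,u_i)/\sqrt6$, where $t_it_j(1-u_i\cdot u_j)=1$ for $i\ne j$. Thus $\cosh\operatorname{dist}(x,o)\le C\delta^{-2}$. If $v_i$ is the null vector representing $X_i$, normalized at $o$, then $(1,u_i)=\tau_iv_i$ with $|\log\tau_i|\le C\Lambda$.

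Let $k=\lceil\sqrt d\rceil$. Sample $k$ indices independently with probabilities $z_i^2$. The mean of the corresponding $u_i$ has expected squared norm $1/k$, so some choice has norm at most $k^{-1/2}$. Round the corresponding $\log\tau_i$ to multiples of $1/k$. Then $x$ lies within distance $Cd^{-1/4}$ of the point $x'$ represented by
$$\sum_{j=1}^ke^{l_j/k}v_{i_j},\qquad l_j\in\mathbb Z,\quad |l_j|\le Ck\Lambda.$$
There are at most $n^{3k}$ choices of the $k+3$ indices and the integers $l_j$.

*Step 3. Points with large $H_x$.* By (2.1), $x\mapsto\|H_x\|^{1/2}$ is $1$-Lipschitz. So if $\|H_x\|>d^{-1/5}$, then $\|H_{x'}\|>d^{-1/5}/2$.

Fix one choice from Step 2 and condition on the $k'\le k+3$ sample points involved. This fixes $x'$. Centre the Klein model there. On the ball of radius $Cd^{-1/4}$, the hyperbolic density is at most $e^{C\sqrt d}$.

Let $\mu'$ be $(1-k'/n)\mu$ plus a mass $1/n$ at each conditioned point. A $\mu'$-sample reproduces the conditioned sample on an event of probability at least $(en)^{-k'}$. Hence the conditional expectation of $\operatorname{vol}\mathscr P$ is at most $(en)^{k'}g_{\mu'}(0)$. Since $\mu'\ge\mu/2$, Lemma 3.1 gives
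$$\frac{\mathbb E\operatorname{Vol}\{x\in\mathscr P:\|H_x\|>d^{-1/5}\}}{F_n(\sigma)}\le n^{-d}+e^{C\Lambda\sqrt d}\big(2e^{-\Lambda^{-C}d^{4/5}}+n^{-d}\big)\le e^{-d^{0.7}}.$$

*Step 4. Centring.* Since $F_n(\mu)\ge F_n(\sigma)$, some $x$ satisfies $\|H_x\|\le d^{-1/5}$. The $\mu$-average of the Busemann functions is convex, with gradient $-\int a_x\,d\mu$ and Hessian $\mathrm{Id}-H_x$. At any such $x$, its gradient has norm at most $d^{-1/10}$. Within distance $1/2$ of $x$, its Hessian is at least $\frac23\mathrm{Id}$.

It therefore has a unique critical point, which lies within distance $2d^{-1/10}$ of every such $x$. Move this point to $0$. The bound on $\|H\|$ follows from the Lipschitz property. ∎

### 3.2 The linear term

From now on, $\mu$ satisfies the conclusions of Proposition 3.2. Put
$$Y_\ell(\theta)=\int P_\ell(\theta\cdot a)\,d\mu,\qquad m_\ell=N_\ell\|Y_\ell\|_2^2=\iint P_\ell(a\cdot b)\,d\mu\,d\mu\le1 .$$
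Then $m_1=0$ and $m_2=\frac d{d-1}|M|^2$, where $M=H-\mathrm{Id}/d$. We measure the distance from $\mu$ to $\sigma$ by
$$D=\max\Big\{m_2,\ \sup_{\ell\ge3}\frac{m_\ell}{d\ell^3A_\ell}\Big\}\le Cd^{-1/5}.$$
It vanishes only for $\mu=\sigma$.

The right side of (2.12) is convex in $\tau$. Its derivative is $y-\mu(\mathcal C_\tau)$, where the caps $\mathcal C_\tau=\{a:(\omega+\tau p)\cdot a>s+\tau\}$ shrink as $\tau$ grows. Let $\chi(y;\alpha,\beta)$ equal $|\beta-y|$ if $y$ lies between $\alpha$ and $\beta$, and $0$ otherwise. Minimizing over $\tau$ and applying (2.13) gives
$$R\le(1+(L-\Gamma)/d)^d\le e^{L-\Gamma},\tag{3.2}$$
where
$$L=\frac d{\bar h}\iint(\omega\cdot a-s)_+\,w(a)J(\omega)\,\sigma(d\omega)\,(\mu-\sigma)(da),$$
$$\Gamma=\frac d{\bar h}\iint\chi\big(y;\sigma(\mathcal C_\tau),\mu(\mathcal C_\tau)\big)J(\omega)\,d\tau\,\sigma(d\omega)\ge0 .$$

**Lemma 3.3.** *For fixed $|p|$ and $y$, the function $\theta\mapsto L$ has mean zero and satisfies:*

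(a) *$\|L\|_r\le(d\Lambda^\Lambda/y)^C\sqrt D$ for $2\le r\le d/20$;*

(b) *$\|L\|_4\lesssim\sqrt D$ if $y\ge n^{-4}$;*

(c) *$\|L\|_r\le r/100$ if $y\ge n^{-4}$ and $2\le r\le d^{0.95}$.*

*Proof.* By the Funk–Hecke formula,
$$\frac1{\bar h}\int(\omega\cdot a-s)_+J\,d\sigma=\sum_jb_jP_j(\theta\cdot a),\qquad b_j=\langle J,\hat P_j\rangle\,\langle(t-s)_+/\bar h,\hat P_j\rangle .$$
The Cauchy–Schwarz inequality gives $\sum|b_j|\le\sqrt d\,y^{-C}$. If $y\ge n^{-4}$, then (2.10) also gives $|b_j|\le CA_j$. Multiplying by $w$ and using Lemma 2.3(a), we obtain
$$L=d\sum_{\ell\ge2}\beta_\ell Y_\ell,\qquad|\beta_\ell|\le2\ell\sum_j|b_j|\min(1,Q_j/Q_\ell).$$
In particular, $L$ has mean zero. By (2.8),
$$\|L\|_r\le d\sum_{\ell\ge2}|\beta_\ell|\,\kappa_\ell(r)\sqrt{m_\ell}.\tag{3.3}$$
Since $\kappa_\ell(r)\le\min\{1,(d/\ell)^{10}\}$ for $r\le d/20$, this proves (a).

Now let $y\ge n^{-4}$. We claim that $|\beta_\ell|\le C\ell A_\ell$. For $\ell>\Lambda$, this follows from $\sum|b_j|\le n^C$. For $\ell\le\Lambda$, note that
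$$Q_{j+1}/Q_j=(j+1)/(j+d-2)\le\Lambda^{-2}\qquad(j\le3\Lambda).$$
The terms with $j\le3\Lambda$ are thus dominated by two geometric series, and the rest sum to at most $n^C\Lambda^{-2\Lambda}\le1$. This proves the claim. Part (b) follows from (3.3) and (2.11).

For (c), the term $\ell=2$ has norm $\lesssim r\sqrt{m_2}\lesssim rd^{-1/10}$. By Minkowski's integral inequality, Laplace's bound and (2.6), the remaining part has norm at most
$$Cd\Big\|\sum_{\ell\ge3}\ell A_\ell B^{\ell/2}\Big\|_r\le Cd\sum_{3\le\ell\le\Lambda}\ell\Big(\frac{2\Lambda^3r}d\Big)^{\ell/2}+Cd\Lambda^{\Lambda+1}\|B^{\Lambda/2}\|_{2r}\|(1-B)^{-2}\|_{2r}.$$
This is $\lesssim d(r/d)^{3/2}\le rd^{-1/40}$. ∎

### 3.3 The gain

Put $\gamma=\min\{1,L-\log R\}$. By (3.2), $\gamma\ge\min(1,\Gamma)\ge0$ and $R\le e^{L-\gamma}$.

**Proposition 3.4.** *We have $\mathbb E_\Pi\gamma\gtrsim d^{1/10}D$.*

*Proof.* Fix $|p|$. Let $I$ be the interval from Lemma 2.5(b), $I'$ its middle third and $s_0$ its midpoint. It suffices to prove the bound when $s$ is uniform on $I$ and $\theta$ is uniform on $S$. On $I$, the value of $y$ changes by a bounded factor.

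Let $u(\omega,s')=\mu\{a:\omega\cdot a>s'\}$ and $\eta=u/y(s')-1$. Define
$$G=d\operatorname*{avg}_{s'\in I'}\int\min\big(\eta^2,|\eta|/\sqrt d\big)\,d\sigma .$$

*Step 1. We have $\mathbb E\gamma\gtrsim\min(1,G)$.* The cap $\mathcal C_\tau$ has parameters
$$(\omega',s')=\frac{(\omega+\tau p,\ s+\tau)}{|\omega+\tau p|}.$$
For $s\in I$, the image of $S\times\{|\tau|\le2|I|\}$ contains $S\times I'$. Indeed, given $(\omega',s')$, choose $\lambda>0$ with $|\lambda(\omega'-s'p)+sp|=1$, and put $\tau=\lambda s'-s$ and $\omega=\lambda\omega'-\tau p$. Then $|\lambda-1|\le|\tau|$, so $|\tau|\le2|s'-s|$.

Since $|\tau|\le2/d$, this change of variables has bounded Jacobian. By Lemma 2.4, $J(\omega)\asymp J_0(\omega')$, where $J_0$ is the function $J$ at $s=s_0$. Using (2.5), we obtain
$$\Gamma\gtrsim\Xi:=\int J_0\,k_s\,d\sigma,\qquad k_s(\omega):=\frac{\sqrt d}{y(s_0)}\operatorname*{avg}_{s'\in I'}\chi\big(y(s);y(s'),u(\omega,s')\big).$$

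As $s$ runs over $I$, the value $y(s)$ extends a distance $\gtrsim y/\sqrt d$ to each side of $y(s')$, with density $\gtrsim\sqrt d/y$. Therefore,
$$\operatorname*{avg}_{s\in I}\chi\gtrsim y\sqrt d\,\min\big(\eta^2,|\eta|/\sqrt d\big).$$
The mean of $\Xi$ over $\theta$ is $\|k_s\|_1$, so $\mathbb E\Xi\gtrsim G$.

In the other direction, $\chi\le y(s')|\eta|$ gives $\|k_s\|_1\le C(1+G)$ and $\|k_s\|_\infty\le n^5$. By the Funk–Hecke formula and (2.9)–(2.11), for each $s$,
$$\|\Xi\|_2\le\sum_\ell|\langle J_0,\hat P_\ell\rangle|\,\kappa_\ell(\Lambda)\,\|k_s\|_{\Lambda'}\lesssim\|k_s\|_1^{1/\Lambda'}.$$
Hence $\mathbb E\Xi^2\lesssim(1+G)\mathbb E\Xi$. The claim follows from the Cauchy–Schwarz bound
$$(\mathbb E\Xi)^2\le\mathbb E\min(1,\Xi)\cdot\mathbb E(\Xi+\Xi^2).$$

*Step 2. Degrees at least three.* For fixed $s'$, let $G_1=\int\min(\eta^2,|\eta|)\,d\sigma$. Since $\int u\,d\sigma=y(s')$, we have $G_1\le2$. Split $\eta$ according to whether $|\eta|\le1$. The small part has $L^2$-norm at most $\sqrt{G_1}$. Since $|\eta|\le n^4$, the large part has $L^{\Lambda'}$-norm at most $C\sqrt{G_1}$ and $L^2$-norm at most $n^2\sqrt{G_1}$.

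The Funk–Hecke formula and (2.9) now give
$$m_\ell\,(E_\ell/y)^2=\|\eta_\ell\|_2^2\le CA_\ell G_1 .$$
Average over $I'$. Since $G\ge\sqrt d\operatorname{avg}G_1$, Lemma 2.3(b) yields
$$G\gtrsim\sqrt d\,\frac{m_\ell}{d\ell^3A_\ell}.$$

Also, $E_2/y\ge c\sqrt d\,s'$. So if $I\subset[d^{-1/2},1)$, then $G\gtrsim\sqrt d\,m_2$. As $d^{1/10}D\le1$, the proposition follows in this case.

*Step 3. Degree two near the equator.* Otherwise, $s\le2d^{-1/2}$ on $I$. Then $y\ge c$, $\|J\|_2\le C$ and $\bar h\ge c/\sqrt d$. Fix $s\in I$. It remains to show that $\mathbb E_\theta\gamma\ge cd^{1/10}m_2$.

Put $\varepsilon=d^{-9/10}$, $T=\mathrm{Id}-\varepsilon M$ and $v=-\varepsilon Ma$. Apply (2.13) to $TZ_y(\Psi_p\mu)$, bounding its support function as in (2.12) with $\tau=0$. This gives $R\le e^{L-X}$, where $X=\log\det T-d\zeta$ and
$$\zeta=\frac1{\bar h}\iint\big[(\omega\cdot a-s+\xi\cdot v)_+-(\omega\cdot a-s)_+\big]wJ\,d\sigma\,d\mu .$$

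Since $\operatorname{tr}M=0$, we have $|\log\det T|\le\varepsilon^2|M|^2$. Moreover,
$$\int|v|^2d\mu\le\varepsilon^2|M|^2\|H\|\le C|M|^2/d^2 .$$
As a function of $\omega$, the quantity $\xi\cdot v$ has $L^2$-norm at most $3|v|/\sqrt d$. Hence $|\zeta|\le C\int w|v|\,d\mu$, and so $\mathbb E_\theta X^2\le C|M|^2$.

The bracket in $\zeta$ is at most
$$(\xi\cdot v)\mathbf 1_{\{\omega\cdot a>s\}}+2|v|\mathbf 1_{\{|\omega\cdot a-s|\le2|v|\}}.$$
Since $\mathbb E_\theta[wJ]\le C$ and $f\le C\sqrt d$, the second term contributes at most $Cd\int|v|^2d\mu$ to $\mathbb E_\theta\zeta$.

For the first term, rotational symmetry gives
$$\frac1{\bar h}\,\mathbb E_\theta\int_{\omega\cdot a>s}\xi\,wJ\,\sigma(d\omega)=\alpha a$$
for some constant $\alpha$. Take the scalar product with $a$ and integrate against $\sigma(da)$. Since $\xi\cdot z(\omega)=h_\sigma(\xi)$, this gives $\alpha=1$. The first term therefore contributes $\int a\cdot v\,d\mu=-\varepsilon|M|^2$.

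Finally, $\gamma\ge\min(1,X_+)\ge X-X^2$. Thus $\mathbb E_\theta\gamma\ge(d^{1/10}-C)|M|^2$. ∎

### 3.4 Proof of Theorem 1.1

By Lemma 2.1, it suffices to show that a measure $\mu$ on $S$ with $F_n(\mu)\ge F_n(\sigma)$ is visual. Normalize $\mu$ by Proposition 3.2, and suppose that $D>0$.

*Step 1. The quadratic bound.* For $L\le1$ and $0\le\gamma\le1$,
$$e^{L-\gamma}\le e^L-\tfrac12\gamma(1+L)\le1+L+2L^2-\gamma/4 .$$
The last expression is positive for $L>1$. Lemmas 2.5(a) and 3.3(a,b) give $\mathbb E_\Pi L=0$ and $\mathbb E_\Pi L^2\lesssim D$. By Proposition 3.4,
$$\mathbb E_\Pi R\le1-\Lambda^{-C}d^{1/10}D+\Lambda^CD+\mathbb E_\Pi[R;L>1].$$
We shall prove that the last term is $\lesssim D$. Then $\mathbb E_\Pi R<1$, which contradicts (2.14).

*Step 2. Small values of $y$.* Let $y_*\le n^{-4}$. For $y\le y_*$, we have $W(y)V_\mu(p,y)\le2W(y+y_*)V_\mu(p,y+y_*)$. Hence
$$\mathbb E_\Pi[R;L>1]\le2e\,\Pi(y\le2y_*)+3\,\mathbb E_\Pi[R;L>1,y\ge y_*].\tag{3.4}$$
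Also, (2.3) gives, for every $t$,
$$\mathbb E_\Pi[R;L>t,y\ge y_*]\le\frac{(d+1)\log(1/y_*)}{F_n(\sigma)}\sup_{y\ge y_*}\operatorname*{avg}_p\big(g_\mu(p)\mathbf 1_{\{L>t\}}\big).\tag{3.5}$$

*Step 3. The case $D\ge e^{-\sqrt d}$.* Take $y_*=n^{-4}$. By Lemma 2.5(a), $\Pi(y\le2y_*)\le D$.

Put $t_0=d^{0.95}/10$. For $y\ge y_*$ and $1\le t\le t_0$, Lemma 3.3(c) with $r=10t$ gives $\mathbb P_\theta(L>t)\le10^{-10t}$. The Cauchy–Schwarz inequality then yields
$$\mathbb E_\theta[e^L;1<L\le t_0]\le C\,\mathbb P_\theta(L>1)^{1/2}\le C\|L\|_4^2\lesssim D .$$

For $L>t_0$, split $g_\mu(p)=\mathbb E\int_{\mathscr P}w^{d+1}dx$ at $|x|=2d^{-1/10}$. By Lemma 3.1, the inner part is at most $e^{Cd^{0.9}}F_n(\sigma)$ for every $p$. By (2.2) and Proposition 3.2, the outer part has average at most $e^{-d^{0.7}}F_n(\sigma)$. Thus (3.5) with $t=t_0$ is at most
$$Cd\Lambda\big(e^{Cd^{0.9}}10^{-d^{0.95}}+e^{-d^{0.7}}\big)\le D .$$

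*Step 4. The case $D<e^{-\sqrt d}$.* Now $d$, $n$ and $\Lambda^\Lambda$ are all $D^{-o(1)}$. Take $y_*=D^c$, with $c$ so small that Lemma 3.3(a) gives $\|L\|_{d/20}\le D^{1/4}$ for $y\ge y_*$. For these $y$, we have $\mathbb P_\theta(L>1)\le D^{d/80}$. Again $\Pi(y\le2y_*)\le D$.

Put $\delta=D^{1/1000}$ and $j=\lceil\delta^{-2}\rceil$. By (2.7), $((1+t)/2)^j$ is a convex combination of $P_0,\ldots,P_j$. The coefficient of $P_0$ is a moment of a symmetric beta distribution and is at most $1/(j+1)$. Since $|Y_\ell|\le\sqrt{m_\ell}$, every $b\in S$ satisfies
$$\mu\{a:|a-b|\le\delta\}\le C\Big(\frac1j+\max_{1\le\ell\le j}\sqrt{m_\ell}\Big)\le C\delta^2.\tag{3.6}$$

By Carathéodory's theorem,
$$g_\mu(p)\le n^{d+1}\,\mathbb E\Big[\operatorname{vol}[X_1,\ldots,X_{d+1}]\prod_{i\le d+1}w(X_i)\Big].$$
Let $k=\lfloor d/20\rfloor$. Call the simplex *crowded* if some vertex has at least $k$ others within distance $\delta$. By (3.6), this has probability at most $C^d\delta^{2k}$. By (2.2), the average over $p$ of the bracket is the hyperbolic volume of the simplex, which is at most $\pi$.

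If the simplex is not crowded, at most $k$ vertices lie within $\delta/2$ of any $p$. Since $1-p\cdot a\ge|a-p|^2/2$ for $a\in S$,
$$\prod w(X_i)\le(8/\delta^2)^{d+1}\Big(1+\sum w(X_i)^k\Big).$$
By (2.6), this has $L^2$-norm at most $(C/\delta^2)^{d+1}$ as a function of $p$. Combining the two cases,
$$\operatorname*{avg}_p\big(g_\mu\mathbf 1_{\{L>1\}}\big)\le(Cn)^{d+1}\big(\delta^{2k}+\delta^{-2(d+1)}D^{d/160}\big)\le D^{cd}.$$
By (3.1) and (3.5), the last expectation in (3.4) is at most $D$.

Both cases give the contradiction announced in Step 1. Hence $D=0$ and $\mu=\sigma$. ∎

## 4. Examples

### 4.1 Random simplices

Take $n=d+1$ in Theorem 1.1. For $d\ge d_0$, the largest possible expected volume of a hyperbolic simplex with independent, identically distributed vertices is then the explicit integral in [8, Theorem 1.2]. This is a probabilistic counterpart of the theorem of Haagerup and Munkholm [7] that the regular ideal simplex has maximal volume.

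### 4.2 Random ideal polytopes in dimension 3

Let $d=3$, and let $\mu=\psi\sigma$ with $\psi$ smooth. For $\omega\in S$ and $0<y<1$, consider the cap $\{a:\omega\cdot a>s\}$, where $s=1-2y$. Let $u(\omega,y)$ be its $\mu$-measure, and let $\psi^{(k)}(\omega,y)$ be the Fourier coefficients of $\psi$ on its boundary circle.

**Proposition 4.1 (Arbitrary densities).** *For $n\ge4$,*
$$\begin{aligned}F_n(\mu)={}&\frac{\pi n}2-\pi\int_0^1\!\!\int\frac{1-y-(1-u)^n}{y(1-y)}\,d\sigma\,dy\\&-\frac{\pi n(n-1)}4\int_0^1\!\!\int(1-u)^{n-2}\Big(|\psi^{(1)}|^2-\sum_{k\ge2}\frac{4|\psi^{(k)}|^2}{k(k^2-1)}\Big)d\sigma\,dy .\end{aligned}\tag{4.1}$$

For $\psi=1$, the second line vanishes and we recover [8, Theorem 1.1].

*Proof. Step 1. A sum over edges.* Send a generic point $o\in S$ to infinity in the half-space model, and cone the facets of $\mathscr P$ to $o$, with signs. The volume of each cone is the sum of the Lobachevsky function $-\int_0^\alpha\log|2\sin t|\,dt$ over the angles of its base triangle [11]. This sum over triangles also appears in [5]. Pairing the two angles opposite each edge gives
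$$\operatorname{Vol}\mathscr P=\sum_{\text{edges }ab}\int\log|2\sin\alpha|\,d\alpha .$$
The integral runs over the supporting planes through $ab$, and $\alpha$ is their angle with the plane through $a,b,o$.

For the plane $\{\omega\cdot x=s\}$, write $a=s\omega+\sqrt{1-s^2}\,e$ and $b=s\omega+\sqrt{1-s^2}\,e'$. Computing the ratio of chord to radius after inversion at $o$ gives
$$|2\sin\alpha|=\frac{2|e-e'|\,|o\cdot\omega-s|}{|a-o|\,|b-o|}.$$
The $\sigma(do)$-average of its logarithm is $\log|e-e'|-\mathcal H(y)$, where $\mathcal H(y)=-y\log y-(1-y)\log(1-y)$.

*Step 2. Taking expectations.* Along the pencil of planes through $a,b$, the element $d\alpha$ is $|a-b|/(2(1-s^2))$ times the arc length of $\omega$. The coarea formula therefore gives
$$\sigma(da)\,\sigma(db)\,d\alpha=\pi|e-e'|^2\,de\,de'\,\sigma(d\omega)\,dy,$$
where $de,de'$ are normalized. A cap is free of the other points with probability $(1-u)^{n-2}$.

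The Fourier coefficients of $|e-e'|^2\log|e-e'|$ are $1$ for $k=0$, $-3/4$ for $|k|=1$, and $1/(|k|(k^2-1))$ otherwise. It follows that $F_n(\mu)$ equals the second line of (4.1) plus
$$\frac\pi2\int_0^1(1-2\mathcal H)\int n(n-1)(1-u)^{n-2}\big(|\psi^{(0)}|^2-|\psi^{(1)}|^2\big)\,d\sigma\,dy .$$

*Step 3. Integration by parts.* Differentiating the mass of the cap gives $\partial_yu=\psi^{(0)}$ and $|\nabla_\omega u|^2=y(1-y)|\psi^{(1)}|^2$. The Funk–Hecke formula and (2.7) give $\Delta_\omega u=y(1-y)\partial_y^2u$. So the inner integral above is $\Theta''(y)$, where $\Theta=\int(1-u)^n\,d\sigma$. Finally,
$$\int_0^1\Theta''\,dy=n,\qquad\int_0^1\mathcal H\,\Theta''\,dy=\int_0^1\frac{1-y-\Theta}{y(1-y)}\,dy .\qquad∎$$

*Proof of Theorem 1.2.* The function $F_n((1+t\varphi)\sigma)$ is a polynomial in $t$. By rotational invariance, its linear coefficient vanishes. Its quadratic coefficient is a bounded invariant form on $L^2(\sigma)$. We may therefore assume that $\varphi$ is a spherical harmonic of degree $\ell\geq1$ and norm $1$.

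The addition theorem gives
$$\int|\varphi^{(k)}|^2\,d\sigma=S_{\ell,k}(s):=\frac{(\ell-k)!}{(\ell+k)!}P_\ell^k(s)^2,\qquad 0\le k\le\ell,$$
where $P_\ell^k$ is the associated Legendre function. The coefficients with $k>\ell$ vanish. The formula for $|\nabla_\omega u|^2$ also gives
$$\int(u-y)^2\,d\sigma=t^2\,\frac{y(1-y)S_{\ell,1}}{\ell(\ell+1)}.$$
Insert these identities into (4.1) and use $\sum_{k=2}^\ell\frac4{k(k^2-1)}=1-\frac2{\ell(\ell+1)}$. The coefficient of $t^2$ is $-c_{n,\ell}$, where
$$c_{n,\ell}=\pi n(n-1)\sum_{k=2}^\ell\frac1{k(k^2-1)}\int_0^1(1-y)^{n-2}\,(S_{\ell,1}-S_{\ell,k})(1-2y)\,dy.\tag{4.2}$$
In particular, $c_{n,1}=0$.

For fixed $k$, multiplication by $s$ acts on the orthonormal associated Legendre functions by a Jacobi matrix. Its diagonal is zero, and its off-diagonal entries are $\sqrt{(i^2-k^2)_+/(4i^2-1)}$. The number $(2\ell+1)\int_0^1s^jS_{\ell,k}(s)\,dy$ is the $(\ell,\ell)$ entry of the $j$th power of this matrix. It is therefore non-increasing in $k\le\ell$, and strictly decreasing when $j=2$. Since $(1-y)^{n-2}=2^{2-n}(1+s)^{n-2}$ and $n\ge4$, every summand in (4.2) is positive. ∎

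**Example 4.2.** For random ideal tetrahedra, (4.2) becomes
$$c_{4,\ell}=\frac{6\pi}{(2\ell-1)(2\ell+1)(2\ell+3)}\sum_{k=2}^\ell\frac1k .$$
In particular, $c_{4,2}=\pi/35$.
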